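# On the Degree of Polynomial Forms Representing the Cohomology of Affine Varieties

Claude

*Autonomous unpublished manuscript*

Let $X\subset\mathbb C^n$ be a closed algebraic subset. We say that a polynomial $p$-form $\omega$ on $\mathbb C^n$ *represents* $\alpha\in H^p(X,\mathbb C)$ if $\int_\gamma\omega=\alpha(\gamma)$ for every compact semianalytic $p$-cycle $\gamma$ in $X$. Every class has such a representative, by Grothendieck [11] if $X$ is smooth and by Bloom and Herrera [4] in general. The *effective de Rham problem* asks how large its degree must be. We put $\deg(x^\mu dx_I)=|\mu|+|I|$, so that $d$ does not increase the degree.

The problem arises in the computation of cohomology, and in the study of Picard–Fuchs systems related to the infinitesimal Hilbert 16th problem (see [3], [19]). For the complement of a projective hypersurface, Deligne and Dimca [7] bound the order of the poles by using the Hodge filtration. For closed subvarieties, the best published bounds that we know are due to Scheiblechner. They are $d^{O(pn)}$ for a smooth hypersurface of degree $d$ [18], and $(pD)^{O(pm)}$ for a smooth variety of dimension $m$ and degree $D$ [19]. These leave open the true order of growth, and they do not apply to singular sets.

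We determine the order of growth for arbitrary systems of equations, with no assumption on the singularities or on the dimension.

**0.1. Theorem.** *Let $X\subset\mathbb C^n$ be the zero set of polynomials $f_1,\dots,f_r$ of degree $\le d$, where $d,r\ge1$. For $0\le p<n$ put*
$$e=\min(n,\,p+r+1),\qquad N=\binom{e+r-1}{e}d^{\,e}.$$
*Then, for any $l\ge1$, every class in $H^p(X,\mathbb C)$ is represented by a polynomial form $\omega$ such that*
$$\deg\omega\le(p+r+l+1)N$$
*and the coefficients of $d\omega$ belong to $(f_1,\dots,f_r)^l$.*

For fixed $p,r,l$ this is $O(d^{\,p+r+1})$, uniformly in the number of variables. The integer $l$ makes $\omega$ closed on a prescribed infinitesimal neighborhood of $X$, as in Hartshorne's theory [12]. Any system may be replaced by $n+1$ general linear combinations of its equations. So degree $(2n+3)(4d)^n$ suffices for all $p$ and $r$ when $l=1$. For $p=0$ the theorem is a statement about idempotents, close to the effective Nullstellensatz of Brownawell and Kollár [5], [14].

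For smooth varieties there is a bound in terms of the degree of $X$ itself, and we can also bound primitives.

**0.2. Theorem.** *Let $X\subset\mathbb C^n$ be smooth, of pure dimension $m\ge1$ and degree $D$.*

(i) *Every class in $H^p(X,\mathbb C)$ is represented by a polynomial form of degree $\le2(pm+p+1)D^{m+1}$.*

(ii) *If $p\ge1$ and a polynomial $p$-form of degree $\le k$ is exact on $X$, then it has a polynomial primitive on $X$ of degree $\le k+2(pm+p-m)D^{m+1}$.*

Thus the exponent $O(pm)$ of [19] is replaced by $m+1$, in any codimension, with a constant which is polynomial in $m$. The next result shows that the exponents cannot be lowered.

**0.3. Theorem.** *Let $n\ge2$, $0\le p<n$, $r\ge1$, and let $e$ be as in (0.1). For every integer $b\ge2$ there are a set $X\subset\mathbb C^n$, defined by $r$ polynomials of degree $\le3(b+1)$, and a class in $H^p(X,\mathbb C)$ all of whose representatives have degree $\ge b^{\,e}$. If $p\ge n-2$, then $X$ can be taken to be a smooth hypersurface.*

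So the exponent in (0.1) is optimal for every $(n,p,r)$. The exponent in (0.2)(i) is optimal for $p=m-1$ and $p=m$, hence for the total cohomology. We do not claim that it is optimal for smaller $p$, nor that the constants are optimal.

The first step toward (0.1) is a cohomological form of the Łojasiewicz inequality at infinity. Write $|f|^2=\sum|f_j|^2$ and $\langle x\rangle^2=1+|x|^2$.

**0.4. Theorem.** *With the notation of (0.1), every class in $H^p(X,\mathbb C)$ extends, for some $\varepsilon>0$, to the tube*
$$T_\varepsilon=\{x\in\mathbb C^n:\ |f(x)|<\varepsilon\langle x\rangle^{d-N}\}.$$

To prove this, we show that the tube retracts locally onto $X$, except along a subset at infinity of codimension $>e$. An estimate of perverse amplitude shows that this subset does not affect the extension of classes of degree $p$.

The extension gives a class in a logarithmic de Rham complex with zeros along $X$ and poles at infinity. We embed that complex in one whose terms are given by multiplier ideals, and so have no higher cohomology. The larger complex is stable under $d$ because vector fields lift to a canonical resolution. The same lifting property is the main point in the proof of (0.2).

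Section 1 treats the tube and proves (0.4). Theorems (0.1) and (0.2) are proved in §2 and §3, and the examples are constructed in §4. Cohomology has complex coefficients. Sheaves are taken in the classical topology, and GAGA is used without comment.

## 1. Tubes at Infinity

**1.1.** We keep the notation of (0.1), and may assume that the $f_j$ are not all zero. Let $H=\{x_0=0\}\subset\mathbb P^n$ be the hyperplane at infinity, and $\tilde f_j$ the homogenization of $f_j$ of degree $d$. Put
$$u(x)=|f(x)|\,\langle x\rangle^{N-d},$$
so that $T_\varepsilon=\{u<\varepsilon\}$.

**1.2. Proposition.** *There are $\theta>0$ and a closed algebraic subset $Z\subset H$, empty or of codimension $>e$ in $\mathbb P^n$, with the following property. For every compact $K\subset\mathbb P^n\setminus Z$ there is $c>0$ such that*
$$\langle x\rangle\,\big|\nabla\log|f|\big|\ \ge\ c\,u^{-\theta}\quad\text{on }\{x\in K\cap\mathbb C^n:\ 0<u<c\}.\tag{1.2.1}$$

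*Proof.* On $\mathbb P^n\times\mathbb P^{r-1}$ let $G=\sum_j y_j\tilde f_j$. Let $\mathfrak b$ be the ideal sheaf generated by the following sections of $\mathcal O(d,1)$:
$$y_j\tilde f_{j'}\quad(1\le j,j'\le r),\qquad x_k\,\partial G/\partial x_i\quad(0\le k\le n,\ 1\le i\le n).$$
Note that $G\in\mathfrak b$. Let $W$ be the normalized blow-up of $\mathfrak b$, and write $\mathfrak b\mathcal O_W=\mathcal O_W(-\sum m_iW_i)$. Let $Z_i'$ be the image of $W_i$ in $\mathbb P^n\times\mathbb P^{r-1}$, and $Z_i$ its image in $\mathbb P^n$.

We first show that
$$m_i\le N\quad\text{if }\operatorname{codim}Z_i\le e.\tag{1.2.2}$$
Let $h_1,h_2$ be the pull-backs to $W$ of the two hyperplane classes. Put $L=dh_1+h_2$ and $\Lambda=L-\sum m_iW_i$. Then $\Lambda$ is base point free, and is ample on the fibers of the blow-up.

Fix $i$, and put $s=\operatorname{codim}Z_i$, $t=\dim Z_i'-\dim Z_i$, and $\kappa=\operatorname{codim}Z_i'=s+r-1-t$. The class $h=h_1^{n-s}h_2^t$ has positive degree on $Z_i'$. The general fiber of $W_i\to Z_i'$ has dimension $\kappa-1$. Hence $W_i\cdot\Lambda^{\kappa-1}h\ge1$. Since $L,\Lambda,h_1,h_2$ are nef and $L-\Lambda$ is effective, we get
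$$m_i\le(L-\Lambda)\Lambda^{\kappa-1}h\le L\Lambda^{\kappa-1}h\le L^\kappa h=\binom{\kappa}{s}d^s.$$
This proves (1.2.2).

Next we show that
$$\operatorname{ord}_{W_i}G\ge m_i+1\quad\text{if }Z_i\not\subset H.\tag{1.2.3}$$
Over $\mathbb C^n\times\mathbb P^{r-1}$, the ideal $\mathfrak b$ contains all partial derivatives of a local equation of $G$. Let $w$ be a local coordinate defining $W_i$ at a general point. By the chain rule, $\partial G/\partial w$ has order $\ge m_i$. Since $G$ vanishes on $W_i$, (1.2.3) follows.

Let $Z$ be the union of the $Z_i$ which are contained in $H$ and have codimension $>e$. Choose a positive integer $\nu\ge\max m_i$. By (1.2.2) and (1.2.3),
$$\operatorname{ord}_{W_i}(G^\nu x_0^N)\ge(\nu+1)m_i\quad\text{whenever }Z_i\not\subset Z.$$
As $W$ is normal, $G^\nu x_0^N$ belongs locally to $\mathfrak b^{\nu+1}\mathcal O_W$ over $\mathbb P^n\setminus Z$. Taking Fubini–Study norms, we obtain for $x\in K\cap\mathbb C^n$ and $|y|=1$
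$$\Big|\sum y_jf_j\Big|^\nu\langle x\rangle^{d-N}\le C\Big(|f|+\langle x\rangle\Big|\sum y_j\,df_j\Big|\Big)^{\nu+1}.$$
Substitute $y=\bar f/|f|$ and divide by $|f|^{\nu+1}$. This gives
$$u^{-1}\le C\big(1+\langle x\rangle\,|\nabla\log|f||\big)^{\nu+1}.$$
So (1.2.1) holds with $\theta=1/(\nu+1)$. ∎

**Remark.** The estimate (1.2.2) is a bigraded variant of the bound of Ein and Lazarsfeld [8] for distinguished subvarieties. The use of integral dependence to obtain gradient inequalities goes back to Lejeune-Jalabert and Teissier [16]. The next lemma adapts the retraction argument of Łojasiewicz [17].

**1.3. Lemma.** *Let $\xi\in H\setminus Z$. Then*
$$\varinjlim_{B,\varepsilon}H^\bullet(T_\varepsilon\cap B,\ X\cap B)=0,$$
*where $B$ runs over the neighborhoods of $\xi$ in $\mathbb P^n$.*

*Proof.* We may assume $\bar B\cap Z=\emptyset$, and apply (1.2) with $K=\bar B$. For small $\varepsilon$, consider on $(T_\varepsilon\cap B)\setminus X$ the flow
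$$\dot x=-\nabla\log|f|\,\big/\,\big|\nabla\log|f|\big|^2,$$
with time parameter $\tau$. Along it, $\log|f|$ has derivative $-1$, and $|\dot x|/\langle x\rangle\le u^\theta/c$. Hence $\log u$ has derivative $\le-1/2$ if $\varepsilon$ is small enough.

It follows that, in the metric $|dx|/\langle x\rangle$, the part of the trajectory of $x$ after time $\tau$ has length at most
$$C\,u(x)^\theta\exp(-\theta\tau/2).$$
This metric is complete on $\mathbb C^n$ and dominates the Fubini–Study metric. So if $B'\Subset B$ and $\varepsilon'$ is sufficiently small, the trajectories starting in $T_{\varepsilon'}\cap B'$ remain in $T_\varepsilon\cap B$, and converge uniformly to points of $X\cap B$.

The same estimate shows that the resulting homotopy, parametrized by $[0,\infty]$, extends continuously by the identity on $X\cap B'$. Therefore the transition map from $(B,\varepsilon)$ to $(B',\varepsilon')$ is zero. ∎

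**1.4. Proof of (0.4).** Let $\mathbb E$ be the total space of $\mathcal O_{\mathbb P^n}(d-N)^{\oplus r}$, with zero section $i:\mathbb P^n\to\mathbb E$. The rational section $(\tilde f_j/x_0^N)_j$ defines a locally closed embedding $\sigma:\mathbb C^n\to\mathbb E$, and its norm is $u$. Let $k:\mathbb C^n\to\mathbb P^n$ be the inclusion, and put
$$Q=i^*\mathbf R\sigma_*\mathbb C,\qquad Q'=\mathbf Rk_*\mathbb C_X.$$
Since $k^*Q=\mathbb C_X$, there is a natural morphism $Q\to Q'$. The zero section is compact, so the induced map on global cohomology is the restriction
$$\varinjlim_\varepsilon H^p(T_\varepsilon)\to H^p(X).\tag{1.4.1}$$
Let $Q''$ be the cone of $Q\to Q'$. By (1.3), it is supported on $Z$. If $e=n$, then $Z=\emptyset$ and we are done. Otherwise $\dim Z\le n-p-r-2$.

We use two facts from [1] (see 4.1.10 there for the second). The direct image by a locally closed embedding preserves ${}^pD^{\ge0}$. The restriction to a subset defined locally by $r$ equations sends ${}^pD^{\ge0}$ to ${}^pD^{\ge-r}$.

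Thus $Q[n]$ and $Q'[n]$ belong to ${}^pD^{\ge-r}$, and $Q''[n]\in{}^pD^{\ge-r-1}$. Since $Q''$ is supported on $Z$, we get
$$\mathcal H^jQ''=0\quad\text{for }j<n-r-1-\dim Z,$$
in particular for $j\le p$. So $H^p(\mathbb P^n,Q'')=0$, and (1.4.1) is surjective. ∎

## 2. Logarithmic Complexes

**2.1. Lemma.** *Let $P$ be a normal projective variety, possibly disconnected. Let $\mathcal I$ be a coherent ideal sheaf such that $P\setminus V(\mathcal I)$ is smooth and dense. Then there is a projective resolution $\pi:Y\to P$ with the following properties.*

(i) *$\pi$ is an isomorphism over $P\setminus V(\mathcal I)$, and $\mathcal I\mathcal O_Y$ defines a divisor whose support $E$ has simple normal crossings.*

(ii) *Every local holomorphic vector field $v$ on $P$ with $v(\mathcal I)\subset\mathcal I$ lifts to a section of $T_Y(-\log E)$.*

*Proof.* Take the canonical desingularization of $P$, followed by the canonical principalization of $\mathcal I$. Both commute with local analytic isomorphisms [2], [21]. The local flow of $v$ preserves $\mathcal I$, hence the successive centers. So $v$ lifts through each blow-up. The lift preserves $\mathcal I\mathcal O_Y$, and is therefore tangent to each component of $E$. ∎

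This argument is well known; see Greb, Kebekus and Kovács [10, §4].

**2.2.** Let $E$ be a simple normal crossing divisor on a manifold $Y$, and $j:Y\setminus E\to Y$ the inclusion. Let $\Delta$ be a divisor supported on $E$, and $E_+$ the union of the components with positive coefficient in $\Delta$.

The complex $\Omega_Y^\bullet(\log E)(-\Delta)$ is acyclic at the points of $E_+$. At all other points, its natural morphism to $\mathbf Rj_*\mathbb C$ is a quasi-isomorphism. Indeed, in local coordinates only the terms of weight zero in the variables defining $E$ contribute to the cohomology; see [6], [9]. So there is a distinguished triangle
$$\Omega_Y^\bullet(\log E)(-\Delta)\to\mathbf Rj_*\mathbb C\to(\mathbf Rj_*\mathbb C)|_{E_+}\xrightarrow{+1}.\tag{2.2.1}$$

**2.3.** We return to the notation of (1.1). Let $\mathfrak a$ be the ideal sheaf on $\mathbb P^n$ generated by the $\tilde f_j$, and $\mathfrak h$ the ideal sheaf of $H$. Apply (2.1) to
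$$\mathcal I=\mathfrak a\cdot\mathfrak h\cdot(\mathfrak a+\mathfrak h^N).$$
Each of the three factors becomes invertible on $Y$. Write $\mathfrak a\mathcal O_Y=\mathcal O_Y(-F)$ and $K=K_{Y/\mathbb P^n}$, and denote $\pi^*H$ again by $H$. Then $Y\setminus E=\mathbb C^n\setminus X$ and $E\le F+H$. The divisor $dH-F$ is base point free. The positive and negative parts of $F-NH$ have disjoint supports.

The vector field $\partial/\partial x_i$ is a section of $T_{\mathbb P^n}(-\log H)(-H)$. Every local section of $\mathfrak a\cdot T_{\mathbb P^n}(-\log H)$ preserves the three factors of $\mathcal I$. So (2.1)(ii) gives
$$\partial/\partial x_i\in\Gamma\big(Y,\,T_Y(-\log E)(F-H)\big).\tag{2.3.1}$$

Put $a=p+r+l+1$ and $a_i=a-1-i$. We define sheaves of meromorphic forms on $Y$ by
$$\mathcal A^i=\Omega^i_Y(\log E)(-aF+aNH),$$
$$\mathcal B^i=\bigoplus_{|I|=i}\mathcal O_Y\big(K-a_iF+(aN-i)H\big)\,dx_I.$$

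**2.4. Proposition.** *The $\mathcal B^i$ form a complex containing $\mathcal A^\bullet$. Moreover, the following hold for $i\le p+1$.*

(i) *$H^q(Y,\mathcal B^i)=0$ and $R^q\pi_*\mathcal B^i=0$ for $q>0$.*

(ii) *$\pi_*\mathcal B^i\subset\mathfrak a^l\,\Omega^i$ on $\mathbb C^n$.*

(iii) *The global sections of $\mathcal B^i$ are polynomial forms of degree $\le aN$.*

*Proof.* A logarithmic vector field preserves $\mathcal O_Y(\Delta)$ for any divisor $\Delta$ supported on $E$. So $d\mathcal B^i\subset\mathcal B^{i+1}$ by (2.3.1).

Let $\eta=\sum g_I\,dx_I$ be a local section of $\mathcal A^i$, and let $I^c$ be the complement of $I$. Each $dx_k$ is a section of $\Omega_Y^1(\log E)(H)$. Hence
$$\pm g_I\,dx_1\wedge\dots\wedge dx_n=\eta\wedge dx_{I^c}\in\omega_Y\big(E-aF+(aN+n-i)H\big).$$
The divisor of $dx_1\wedge\dots\wedge dx_n$ is $K-(n+1)H$. Therefore
$$g_I\in\mathcal O_Y\big(K+E-aF+(aN-i-1)H\big).$$
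Since $E\le F+H$, we get $\mathcal A^i\subset\mathcal B^i$.

Now let $i\le p+1$, so that $a_i\ge r+l-1$. We have
$$K-a_iF+(aN-i)H\sim K_Y+a_i(dH-F)+(aN-a_id+n+1-i)H.$$
The last coefficient is positive, because $N\ge d$. So (i) follows from the Kawamata–Viehweg vanishing theorem and its relative form.

On $\mathbb C^n$, the sheaf $\pi_*\mathcal O_Y(K-a_iF)$ is the multiplier ideal $\mathcal J(\mathfrak a^{a_i})$. For an ideal with $r$ generators, Skoda's theorem says that $\mathcal J(\mathfrak a^c)=\mathfrak a\,\mathcal J(\mathfrak a^{c-1})$ for integers $c\ge r$; see [15, §9.6]. This gives (ii). Finally, (iii) follows from $\pi_*\mathcal O_Y(K)=\mathcal O_{\mathbb P^n}$. ∎

**2.5. Proof of (0.1).** Let $\alpha\in H^p(X)$, and extend it to $T_\varepsilon$ by (0.4). We apply (2.2) with $\Delta=a(F-NH)$.

Near $E_+$ the divisor $F-NH$ is effective, and $u$ is comparable to the absolute value of its local equation. So $E_+$ has a neighborhood $V$ such that $V\cap\pi^{-1}(\mathbb C^n)\subset\pi^{-1}(T_\varepsilon)$. The extension of $\alpha$ thus gives a class in $H^p(E_+,(\mathbf Rj_*\mathbb C)|_{E_+})$. Let
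$$\beta\in H^{p+1}(Y,\mathcal A^\bullet)$$
be its image under the connecting morphism of (2.2.1).

Let $j':\mathbb C^n\setminus X\to\mathbb C^n$ be the inclusion. Over $\mathbb C^n$ we have $E_+=E=\pi^{-1}(X)$, so that $\mathbf R\pi_*\mathcal A^\bullet\simeq j'_!\mathbb C$ there. Compare (2.2.1) over $\mathbb C^n$ with the triangle $j_!\mathbb C\to\mathbb C\to\mathbb C_E$. This shows that $\beta$ restricts to the coboundary
$$\partial\alpha\in H^{p+1}(\mathbb C^n,X)=H^{p+1}(\mathbb C^n,j'_!\mathbb C).$$

By (2.4)(i), the image of $\beta$ in $H^{p+1}(Y,\mathcal B^\bullet)$ is the class of a closed form $\eta\in\Gamma(Y,\mathcal B^{p+1})$. By (2.4)(ii) and (iii), $\eta$ is a polynomial form of degree $\le aN$ with coefficients in $(f_1,\dots,f_r)^l$.

We claim that integration of $\eta$ over relative cycles gives $\partial\alpha$. Let $\mathcal S^\bullet$ be the complex of sheaves of semianalytic cochains on $\mathbb C^n$ which vanish on $X$. It is a resolution of $j'_!\mathbb C$; see [4]. We denote by the superscript $\le p+1$ the quotient of a complex by its terms of degree $>p+1$. By (2.4)(i), (ii) and Stokes' theorem, we have on $\mathbb C^n$ the morphisms
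$$j'_!\mathbb C\simeq\mathbf R\pi_*\mathcal A^\bullet\to\mathbf R\pi_*\mathcal B^{\le p+1}\simeq\pi_*\mathcal B^{\le p+1}\xrightarrow{\ \int\ }\mathcal S^{\le p+1}.$$
On $\mathbb C^n\setminus X$, their composition is the canonical morphism. A morphism out of $j'_!\mathbb C$ is determined by its restriction to this open set, by adjunction. So the composition is the canonical morphism on all of $\mathbb C^n$. The claim follows, because
$$H^{p+1}(\mathbb C^n,\mathcal S^\bullet)\to H^{p+1}(\mathbb C^n,\mathcal S^{\le p+1})$$
is injective.

Contraction with the Euler vector field, applied to each homogeneous part of $\eta$, gives a polynomial form $\omega$ of degree $\le aN$ with $d\omega=\eta$. If $p\ge1$, every $p$-cycle $\gamma$ in $X$ bounds a chain $\Gamma$ in $\mathbb C^n$, and
$$\int_\gamma\omega=\int_\Gamma\eta=\alpha(\gamma).$$
If $p=0$, the same holds for cycles of degree zero, and it suffices to add a constant to $\omega$. ∎

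**Remark.** Let $X$ be possibly singular, of pure dimension $m$ and degree $D$. A general linear map to $\mathbb C^{2m+1}$ is finite and injective on $X$, hence a homeomorphism onto its image. The image is defined by $2m+2$ equations of degree $\le D$. So (0.1) gives representatives of degree $\le(3m+4)(4D)^{2m+1}$ for all of $H^\bullet(X)$.

## 3. Smooth Case

**3.1.** Let $X$ be as in (0.2). We may assume $D\ge2$, since otherwise $X$ is an affine space. Put $M=2D^{m+1}$.

Let $P$ be the normalization of the closure $\bar X\subset\mathbb P^n$. Apply (2.1) to the ideal on $P$ of the hyperplane at infinity. We get a smooth compactification $Y$ of $X$ with boundary $E$. The pull-back $H$ of the hyperplane has support $E$, and is nef and big on each component of $Y$. For $k\ge0$ put
$$\mathcal L_k^i=\Omega^i_Y(\log E)(kH).$$
By (2.2), $H^\bullet(Y,\mathcal L_k^\bullet)=H^\bullet(X)$. A polynomial $i$-form of degree $\le k$ restricts to a section of $\mathcal L^i_k$.

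We use Jelonek's effective Nullstellensatz [13, Theorem 1.1] in the following form. Let $X_0$ be an irreducible affine variety of dimension $m$ and degree $D_0$. Let $\delta_j$ be finitely many polynomials of degree $c\ge1$ without common zero on $X_0$. Then $1=\sum g_j\delta_j$ on $X_0$, where the $g_j$ are polynomials with $\deg g_j\delta_j\le2D_0c^m$.

**3.2. Proposition.** (i) *Every section of $\mathcal O_Y(kH)$, $k\ge0$, is the restriction of a polynomial of degree $\le k+M$.*

(ii) *There are $v_1,\dots,v_n\in\Gamma\big(Y,T_Y(-\log E)((M-1)H)\big)$ such that $\sum_i dx_i\otimes v_i$ is the identity of $T_X$.*

*Proof.* Choose independent linear forms $t_1,\dots,t_m,z$ such that $(x_0:t_1:\dots:t_m)$ defines a finite morphism $\bar X\to\mathbb P^m$, and $z$ separates the points of a general fiber. The characteristic polynomial $\Phi(t,Z)$ of $z$ is monic of degree $D$ in $Z$, and has total degree $D$. Put
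$$\delta=(\partial\Phi/\partial Z)(t,z).$$
This is a polynomial of degree $D-1$, and it has the following two properties.

(a) *If $g\in\Gamma(Y,\mathcal O_Y(kH))$, then $\delta g$ is the restriction of a polynomial of degree $\le k+D-1$.*

Indeed, write $\Phi(t,Z)/(Z-z)=\sum_sb_sZ^s$ on $X$, where $b_s$ is a polynomial of degree $\le D-1-s$. Lagrange interpolation on the fibers of $t:X\to\mathbb C^m$ gives
$$\delta g=\sum_s\operatorname{Tr}(gb_s)\,z^s.$$
Since $|x|\le C(1+|t|)$ on $X$, the trace is a polynomial in $t$ of degree $\le k+D-1-s$.

(b) *The vector fields $\theta_s=\delta\,\partial/\partial t_s$ on $X$ are sections of $T_Y(-\log E)((D-2)H)$.*

Indeed, $\theta_s$ is induced by $\Phi_Z\,\partial/\partial t_s-\Phi_{t_s}\,\partial/\partial Z$. This is a section of $T_{\mathbb P^{m+1}}(-\log H)((D-2)H)$, tangent to the projective hypersurface defined by $\Phi$. The normalization of that hypersurface is $P$, and derivations lift to the normalization [20]. Now apply (2.1)(ii).

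For any $x\in X$ we can choose $t$ étale at $x$, and $z$ separating $x$ from the other points of its fiber. Then $\delta(x)\ne0$. So there are finitely many choices, indexed by $j$, for which the $\delta_j$ have no common zero on $X$. The irreducible components of $X$ are disjoint. Applying Jelonek's theorem on each of them, we get
$$1=\sum_jg_j\delta_j\quad\text{with}\quad g_j\in\Gamma\big(Y,\mathcal O_Y((M-D+1)H)\big).$$

Assertion (i) follows by writing $g=\sum_j\delta_j\cdot(g_jg)$ and using (a). For (ii), observe that
$$\sum_{j,s}dt_{j,s}\otimes g_j\theta_{j,s}$$
is the identity of $T_X$. Express the $dt_{j,s}$ in terms of the $dx_i$, and use (b). ∎

**3.3. Proposition.** *For $q>0$ and $k\ge0$, the natural map*
$$H^q(Y,\mathcal L_k^i)\to H^q(Y,\mathcal L^i_{k+(m-i)M})$$
*is zero.*

*Proof.* For a subset $J\subset\{1,\dots,n\}$, let $v_J$ be the exterior product of the corresponding vector fields. By (3.2)(ii), $\sum_{|J|=m-i}dx_J\otimes v_J$ is the identity of $\wedge^{m-i}T_X$. Computing in a local frame, we get for any $i$-form $\eta$
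$$\eta=\sum_{|J|=m-i}\iota(v_J)(dx_J\wedge\eta),$$
where $\iota$ denotes contraction. So the inclusion of sheaves factors as
$$\mathcal L_k^i\to\bigoplus_J\omega_Y\big(E+(k+m-i)H\big)\to\mathcal L^i_{k+(m-i)M}.$$

For $c\ge0$ and small rational $\varepsilon>0$, write $E+cH=(E-\varepsilon H)+(c+\varepsilon)H$. The first summand has coefficients in $(0,1)$, and the second is nef and big. By the Kawamata–Viehweg theorem, the middle sheaf has no higher cohomology. ∎

**3.4. Proof of (0.2).** Let $C_k$ be the cone of
$$\Gamma(Y,\mathcal L_k^\bullet)\to\mathbf R\Gamma(Y,\mathcal L_k^\bullet).$$
The degree of forms gives a filtration of $H^p(C_k)$ whose graded pieces are subquotients of $H^q(Y,\mathcal L_k^{p-q})$, $1\le q\le p$. By (3.3), the map to $H^p(C_{k+mM})$ is zero on the graded pieces. Iterating $p$ times, we see that
$$H^p(C_k)\to H^p(C_{k+pmM})\quad\text{is zero.}$$
The long exact sequence of the cone then gives two consequences.

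(a) Every class in $H^p(X)$ is the class of a closed global section of $\mathcal L^p_{pmM}$.

(b) A global section of $\mathcal L_k^p$ which is exact on $X$ has a primitive in $\Gamma(Y,\mathcal L^{p-1}_{k+(p-1)mM})$.

It remains to pass from pole orders to degrees. If $\eta\in\Gamma(Y,\mathcal L^i_k)$, then (3.2)(ii) gives
$$\eta=\sum_{|I|=i}\eta(v_I)\,dx_I,\qquad\eta(v_I)\in\Gamma\big(Y,\mathcal O_Y((k+iM-i)H)\big).$$
By (3.2)(i), $\eta$ is the restriction of a polynomial form of degree $\le k+(i+1)M$. So (a) gives the bound $(pm+p+1)M$, and (b) gives the bound $k+((p-1)m+p)M$. ∎

## 4. Lower Bounds

**4.1.** We construct cycles which are not homologous to zero, but shrink very fast as they are moved to infinity. The chain of powers below is borrowed from the standard examples for the effective Nullstellensatz; see [5], [14].

Assume first that $n=p+r+1$, so that $e=n$. Put $s=n-1$. On $\mathbb C^n$, with coordinates $(x,z_1,\dots,z_s)$, define
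$$y_0=z_s^b,\qquad y_1=x^bz_1-1,\qquad y_i=z_i-z_{i-1}^b\quad(2\le i\le s).$$
These polynomials have no common zero.

Let $V\subset\mathbb P^s$ be a smooth complete intersection of $r$ cubics $\Psi_j$, transversal to $\{y_0=0\}$. It has dimension $p$. Put $V^\circ=V\setminus\{y_0=0\}\subset\mathbb C^s$, and
$$X=\{\Psi_j(y_0,\dots,y_s)=0\ \ (1\le j\le r)\}\subset\mathbb C^n.$$
These equations have degree $\le3(b+1)$, and $y$ defines a morphism $\varphi:X\to V$.

The primitive cohomology of $V$ in degree $p$ is nonzero, and it injects into $H^p(V^\circ)$ by the Lefschetz theorem. So there are a primitive class $\alpha_V$ and a semialgebraic cycle $\gamma$ in $V^\circ$ with $\alpha_V(\gamma)\ne0$. If $p=0$, we take for $\gamma$ the difference of two points, and for $\alpha_V$ a function separating them. Write $\gamma=\partial\Gamma$ with $\Gamma$ a semialgebraic chain in $\mathbb C^s$, and fix an open ball $B$ containing $\Gamma$.

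**4.2. Lemma.** *For $|x|\gg0$ and $w\in B$, the equations $y_i=w_iy_0$ $(1\le i\le s)$ have a holomorphic solution $z(x,w)$ such that*
$$y_0=x^{-b^n}(1+o(1)),\qquad\partial z/\partial w=O(|x|^{-b^n}),$$
*uniformly on compact subsets of $B$.*

*Proof.* Put $\rho=x^{-b}$ and $z_i=\rho^{b^{i-1}}\zeta_i$. The equations become
$$\zeta_1-1=w_1\rho^{b^s}\zeta_s^b,\qquad\zeta_i-\zeta_{i-1}^b=w_i\,\rho^{b^s-b^{i-1}}\zeta_s^b\quad(2\le i\le s).$$
At $\rho=0$ they have the nondegenerate solution $\zeta=(1,\dots,1)$. The implicit function theorem gives $z(x,w)$, with $y_0=\rho^{b^s}\zeta_s^b$. This proves the first estimate.

All the $y_i$ are therefore $O(|x|^{-b^n})$. We have $z_1=\rho(1+y_1)$ and $z_i=y_i+z_{i-1}^b$. By induction on $i$,
$$z_i-\rho^{b^{i-1}}=O(|x|^{-b^n}).$$
The second estimate follows from Cauchy's inequalities. ∎

**4.3. Proof of (0.3).** Suppose first that $n=p+r+1$, and put $\psi_x(w)=(x,z(x,w))$. Then $\psi_x(\gamma)$ is a semialgebraic cycle in $X$, and $\varphi$ maps it to $\gamma$. If a form $\omega$ of degree $k$ represents $\varphi^*\alpha_V$, then
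$$0\ne\alpha_V(\gamma)=\int_\gamma\psi_x^*\omega=\int_\Gamma\psi_x^*d\omega=O\big(|x|^{k-(p+1)b^n}\big).$$
Letting $x\to\infty$, we get $k\ge(p+1)b^n$.

For general $n,r$ with $p\le n-2$, use this example in $\mathbb C^e$ with $e-p-1\le r$ equations. Then take its product with $\mathbb C^{n-e}$, repeating equations if necessary.

For cohomology in degree $n-1$, use the hypersurface of (4.1) with $r=1$ and $\dim V=n-2$. Let $\gamma_R$ be the image of $\gamma\times\{|x|=R\}$ under $\psi$. Its homology class in $X$ does not depend on $R\gg0$.

The map $y$ sends $X$ to the punctured affine cone over $V$. By the first estimate of (4.2), it sends $[\gamma_R]$ to $\pm b^n$ times the class of the circle bundle over $\gamma$. This class is nonzero by the Gysin sequence, because $\alpha_V$ is primitive and $\alpha_V(\gamma)\ne0$. So some class in $H^{n-1}(X)$ is nonzero on $\gamma_R$. If $\omega$ represents it and has degree $k$, then Stokes' theorem on $\Gamma\times\{|x|=R\}$ gives
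$$\int_{\gamma_R}\omega=O\big(R^{\,k-(n-1)b^n}\big).$$
The left side is a nonzero constant. Hence $k\ge(n-1)b^n$.

Finally, for $p\ge n-2$ these examples are hypersurfaces, and we show that they can be chosen smooth. Take
$$\Psi=y_1^3+\dots+y_s^3-c\,y_0^3$$
with $c$ general. By Bertini's theorem, $X$ is smooth where $y_0\ne0$. At a point of $X$ with $y_0=0$, at least two of $y_1,\dots,y_s$ are nonzero. If $i\ge2$ is the largest index with $y_i\ne0$, then $\partial\Psi/\partial z_i=3y_i^2\ne0$ at this point. So $X$ is smooth. ∎
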